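\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\Rdb}{\mathbb{R}}
\newcommand{\Tdb}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Separating and contractive Fourier multipliers]
{Separating and contractive Fourier multipliers on arbitrary locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

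\begin{abstract}
Let $G$ be any locally compact group, let $0<p\leq\infty$ and let $M_\phi$ be a bounded Fourier multiplier on the Haagerup space $L^p(VN(G))$. We prove that $M_\phi$ is separating exactly when its symbol $\phi$ is a scalar multiple of a continuous character, locally almost everywhere. For $p\neq2$ this determines all isometric Fourier multipliers, with no assumption of unimodularity, positivity or surjectivity. The proof rests on a description of the separating maps between the $L^p$-spaces of two arbitrary von Neumann algebras. We then show that for $1\leq p\leq\infty$, $p\neq 2$, rigidity already follows from contractivity: if $\norm{M_\phi}\leq1$, then up to a locally null set, $\{|\phi|=1\}$ is either empty or a coset of an open subgroup, on which $\phi$ is a multiple of a translated character.
\end{abstract}

\maketitle

\noindent
{\it 2020 Mathematics Subject Classification:} Primary 46L52, secondary 43A22, 46B04.

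\smallskip
\noindent
{\it Key words:} Fourier multipliers, non-unimodular groups, Haagerup $L^p$-spaces, separating maps, isometries.

\section{Introduction}

On a locally compact abelian group, the only isometric Fourier multipliers of $L^p$, $1\leq p\neq2<\infty$, are the translations and their multiples by scalars of modulus one. This is due to Parrott \cite{Par} and Strichartz \cite{St}. In terms of the dual group $G$, it says that the symbol of such a multiplier is a multiple of a continuous character of $G$.

The latter statement makes sense for every locally compact group $G$, the multiplier $M_\phi$ with symbol $\phi\in L^\infty(G)$ now acting on the noncommutative $L^p$-space of the group von Neumann algebra $VN(G)$. Arhancet, Kriegler, Le Merdy and Zadeh \cite{AKLZ} proved it for unimodular groups. They reached the same conclusion, for all $1\leq p<\infty$, when $M_\phi$ is only separating, that is, when it preserves the relation $x^*y=xy^*=0$. Their main tool is the Yeadon type factorization of separating maps \cite{Y,LZ,HRW}, which requires a trace. They left the non-unimodular case open, even on $VN(G)$ itself \cite[Remark 3.18]{AKLZ}. Recently, Kriegler, Le Merdy and Zadeh \cite{KLZ} showed for general $G$ and $p\neq2$ that if $M_\phi$ is a \emph{positive} and \emph{surjective} isometry, then $\phi$ is a character. They dispense with positivity for $p=1$, and they treat $p=2$ under a stronger hypothesis.

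We settle the problem for all groups and all exponents. Let $G$ be locally compact and let $0<p\leq\infty$. We prove that $M_\phi$ is separating on $L^p(VN(G))$ if and only if $\phi=c\psi$ locally almost everywhere, for some $c\in\Cdb$ and some continuous character $\psi\colon G\to\Tdb$ (Theorem \ref{3Main}). If $p\neq2$, then $M_\phi$ is an isometry if and only if this holds with $|c|=1$ (Corollary \ref{3Iso}). The range $p<1$ is not considered in \cite{AKLZ,KLZ}, even for discrete groups.

The key step is a substitute for the Yeadon type factorization which needs no trace. We show that a bounded map $T$ between any two noncommutative $L^p$-spaces is separating if and only if it satisfies an identity
$$
T(axb)=\pi_\ell(a)T(x)\pi_r(b)+\sigma_\ell(b)T(x)\sigma_r(a),
$$
where $\pi_\ell,\pi_r$ are $*$-homomorphisms and $\sigma_\ell,\sigma_r$ are anti-$*$-homomorphisms respectively orthogonal to them.

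For $p\geq1$ we also go beyond isometries. Assume only that $M_\phi$ is a contraction on $L^p(VN(G))$ for one $p\neq2$, and that the set $\{|\phi|=1\}$ is not locally null. We prove that this set is essentially a coset of an open subgroup and that, on this coset, $\phi$ is a multiple of a translated character (Theorem \ref{4Main}). Thus on a connected group, a symbol whose modulus equals its multiplier norm on a set of positive measure is a multiple of a character. It also follows that the non-zero contractive idempotent multipliers are given by the open cosets. Forrest and Runde \cite{FR} proved this for completely contractive multipliers of the Fourier algebra, and asked about contractive ones. On abelian groups, multipliers whose norm is an attained value were studied by Shapiro \cite{Sha} and by Benyamini and Lin \cite{BL}.

Section 2 deals with general separating maps and Section 3 with separating and isometric Fourier multipliers. Contractive multipliers are treated in Section 4, by an independent method.

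\section{Separating maps on Haagerup $L^p$-spaces}

Let $\M$ be a von Neumann algebra with a normal semifinite faithful weight, and let $\widetilde\M\supseteq\M$ be its crossed product by the modular group. Let $\theta$ be the dual action and let $L^0(\widetilde\M)$ be the $*$-algebra of operators which are measurable for the canonical trace of $\widetilde\M$. For $0<p\leq\infty$, the Haagerup space is
$$
L^p(\M)=\bigl\{x\in L^0(\widetilde\M)\,:\,\theta_t(x)=e^{-t/p}x\ \hbox{ for all } t\in\Rdb\bigr\}.
$$
It is a Banach space if $p\geq1$ and a quasi-Banach space otherwise, and $L^\infty(\M)=\M$. H\"older's inequality holds, so $L^p(\M)$ is a contractive $\M$-bimodule. If $x=u|x|$ is the polar decomposition of $x\in L^p(\M)$, then $u\in\M$ and $|x|\in L^p(\M)$. We write $s_\ell(x)=uu^*$ and $s_r(x)=u^*u$. The canonical contractive functional on $L^1(\M)$ is denoted by $\tr$. When $\M$ is semifinite, $L^p(\M)$ is isometric, as a bimodule, to the tracial $L^p$-space. All this can be found in \cite{T0}.

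Two elements $x,y\in L^p(\M)$ are called disjoint when $x^*y=xy^*=0$, or equivalently, when $s_\ell(x)s_\ell(y)=s_r(x)s_r(y)=0$. Given a second von Neumann algebra $\N$, a bounded linear map $L^p(\M)\to L^p(\N)$ is called separating when it takes disjoint pairs to disjoint pairs.

We will use the following known results. Homomorphisms are not assumed to be unital or normal.

\begin{proposition}\label{2Known}\
\begin{itemize}
\item[(1)] {\rm(Bunce--Wright \cite{BW})} If $\M$ has no direct summand of type $I_2$, then any bounded map from the projections of $\M$ into a Banach space which is additive on orthogonal pairs extends to a bounded linear map on $\M$.
\item[(2)] {\rm(St\o rmer \cite[Theorem 3.3]{S})} Any Jordan $*$-homomorphism $\M\to\N$ is the sum of a $*$-homomorphism $\pi\colon\M\to\N$ and an anti-$*$-homomorphism $\sigma\colon\M\to\N$ with $\pi(1)\sigma(1)=0$.
\item[(3)] {\rm(Raynaud--Xu \cite[Appendix]{RX})} Let $0<p\neq2<\infty$. Then $x,y\in L^p(\M)$ are disjoint if and only if
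$\norm{x+y}_p^p+\norm{x-y}_p^p=2\norm{x}_p^p+2\norm{y}_p^p$.
\item[(4)] {\rm(\cite[Lemma 2.3]{J})} Let $1\leq p<\infty$. If a bounded net $(a_i)$ of $\M$ tends strongly to $a$, then $\norm{a_ix-ax}_p\to0$ for all $x\in L^p(\M)$.
\end{itemize}
\end{proposition}

Here is the structure theorem announced in the introduction.

\begin{theorem}\label{2Main}
Let $0<p\leq\infty$. For a bounded linear map $T\colon L^p(\M)\to L^p(\N)$, the following two conditions are equivalent.
\begin{itemize}
\item[(i)] $T$ is separating.
\item[(ii)] There exist $*$-homomorphisms $\pi_\ell,\pi_r\colon\M\to\N$ and anti-$*$-homomorphisms $\sigma_\ell,\sigma_r\colon\M\to\N$ such that $\pi_\ell(1)\sigma_\ell(1)=\pi_r(1)\sigma_r(1)=0$ and
\begin{equation}\label{2Module}
T(axb)=\pi_\ell(a)T(x)\pi_r(b)+\sigma_\ell(b)T(x)\sigma_r(a)
\end{equation}
for all $a,b\in\M$ and $x\in L^p(\M)$.
\end{itemize}
\end{theorem}

The idea of obtaining a Jordan homomorphism from the action of $T$ on supports comes from the study of isometries; see Sherman \cite{She} and the work of Watanabe cited there. A module property of $2$-isometries was established in \cite{JRS}, and the use of commutators to split Jordan maps goes back to \cite{JR}. The additional ingredient here is identity (\ref{2Proj}) below. It holds for every $x$, so no supply of elements commuting with a given projection is needed.

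In the next two lemmas, $T\colon L^p(\M)\to L^p(\N)$ is a separating map. For any projection $e\in\M$, we define projections of $\N$ by
$$
L(e)=\bigvee_{x\in eL^p(\M)e}s_\ell(T(x))
\qquad\hbox{and}\qquad
R(e)=\bigvee_{x\in eL^p(\M)e}s_r(T(x)).
$$

\begin{lemma}\label{2L1}\
\begin{itemize}
\item[(1)] If $e,f\in\M$ are orthogonal projections, then $L(e)L(f)=0$ and $L(e+f)=L(e)+L(f)$. The same holds for $R$.
\item[(2)] For any projection $e\in\M$ and any $x\in L^p(\M)$,
\begin{equation}\label{2Proj}
T(ex+xe)=L(e)T(x)+T(x)R(e).
\end{equation}
\item[(3)] If moreover $ex=xe$, then $T(ex)=L(e)T(x)=T(x)R(e)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e,f$ be orthogonal projections. Elements of $eL^p(\M)e$ are disjoint from elements of $fL^p(\M)f$, so $L(e)L(f)=R(e)R(f)=0$. We claim that
\begin{equation}\label{2Off}
T\bigl(eL^p(\M)f+fL^p(\M)e\bigr)\subseteq
L(e)L^p(\N)R(f)+L(f)L^p(\N)R(e).
\end{equation}
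Let $y=u|y|\in eL^p(\M)f$ and let $q=u^*u$. Then $qu=0$, $|y|\in fL^p(\M)f$ and $|y^*|\in eL^p(\M)e$. For $t\in\Rdb$, we have $(q+tu)^*(tq-u)=0$. Hence the two positive elements
\begin{align*}
(q+tu)|y|(q+tu)^*&=|y|+t(y+y^*)+t^2|y^*|,\\
(tq-u)|y|(tq-u)^*&=|y^*|-t(y+y^*)+t^2|y|
\end{align*}
are disjoint. Set $A=T(|y^*|)$, $B=T(|y|)$ and $Y=T(y+y^*)$. Then $A$ and $B$ are disjoint, and for all $t\in\Rdb$,
$$
(B+tY+t^2A)^*(A-tY+t^2B)=(B+tY+t^2A)(A-tY+t^2B)^*=0.
$$
The coefficients of $t^2$ in these two polynomials, and the coefficient of $t$ in the first one, give
$$
Y^*Y=A^*A+B^*B,\qquad YY^*=AA^*+BB^*,\qquad Y^*A=B^*Y.
$$
By the first two equalities, $s_r(Y)=s_r(A)+s_r(B)$ and $s_\ell(Y)=s_\ell(A)+s_\ell(B)$. Multiplying the third one by $s_r(A)$ on the left, we get $s_r(A)Y^*A=0$, that is, $s_\ell(A)Ys_r(A)=0$. Multiplying it by $s_r(B)$ on the right, we get $s_\ell(B)Ys_r(B)=0$. Therefore
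$$
Y=s_\ell(A)Ys_r(B)+s_\ell(B)Ys_r(A).
$$
So $T(y+y^*)$ lies in the right-hand side of (\ref{2Off}). Replacing $y$ by $iy$, we see that $T(y-y^*)$ does too. This proves the claim.

By (\ref{2Off}), $s_\ell(T(x))\leq L(e)+L(f)$ for all $x\in(e+f)L^p(\M)(e+f)$. Since $L$ is increasing, this gives (1) for $L$, and $R$ is handled in the same way.

Now take $f=1-e$. Both sides of (\ref{2Proj}) are equal to $2T(x)$ if $x=exe$, and to $0$ if $x=fxf$. By (\ref{2Off}), both are equal to $T(x)$ if $x=exf+fxe$. This proves (2). Part (3) follows by writing $x=exe+fxf$.
\end{proof}

\begin{lemma}\label{2L2}
The maps $L$ and $R$ extend to Jordan $*$-homomorphisms $J_\ell,J_r\colon\M\to\N$, and
\begin{equation}\label{2Jordan}
T(ax+xa)=J_\ell(a)T(x)+T(x)J_r(a),\qquad a\in\M,\ x\in L^p(\M).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to find bounded linear extensions. Indeed by Lemma \ref{2L1}(1), such an extension preserves self-adjointness and squares on real combinations of orthogonal projections, so it is a Jordan $*$-homomorphism by the spectral theorem. Identity (\ref{2Jordan}) then follows from (\ref{2Proj}) by density.

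We treat $L$, the case of $R$ being symmetric. By additivity, we may assume that $\M$ is either properly infinite or finite. In the first case, Proposition \ref{2Known}(1) applies.

Assume that $\M$ is finite, and let $Z$ be the set of all $h\in L^p(\M)$ which commute with $\M$. The products $eh$, with $e$ a projection and $h\in Z$, span a dense subspace of $L^p(\M)$. For $p=\infty$, take $h=1$. For $p<\infty$, realize $L^p(\M)$ with a trace which is a direct sum of finite traces, and let $h$ run over the central projections of finite trace.

By dyadic expansion of positive elements, any $a\in\M$ can be written as $a=\sum_nc_ne_n$, where the $e_n$ are projections and $\sum_n|c_n|\leq4\norm{a}$. We set $J_\ell(a)=\sum_nc_nL(e_n)$, and we only have to check that this is well defined. Suppose that $\sum_n|c_n|<\infty$ and $\sum_nc_ne_n=0$, and let $b=\sum_nc_nL(e_n)$. For $h\in Z$ and any projection $e$, Lemma \ref{2L1}(3) gives
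$$
bT(h)=\lim_{N}T\Bigl(\sum_{n\leq N}c_ne_nh\Bigr)=0,
\qquad bT(eh)=bT(h)R(e)=0.
$$
Thus $bT(x)=0$ for all $x\in L^p(\M)$, whence $b=bL(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{2Main}]
\

\noindent
\underline{$(ii)\Rightarrow(i)$:} Taking $a=s_\ell(x)$ and $b=s_r(x)$ in (\ref{2Module}), we obtain
$$
s_\ell(T(x))\leq\pi_\ell(s_\ell(x))+\sigma_\ell(s_r(x)),\qquad
s_r(T(x))\leq\pi_r(s_r(x))+\sigma_r(s_\ell(x)).
$$
Hence $T$ preserves disjointness.

\smallskip\noindent
\underline{$(i)\Rightarrow(ii)$:} Let $z\in\M$ be a central projection. Since $L(z)L(1-z)=R(z)R(1-z)=0$, we may carry out the construction below on $z\M$ and on $(1-z)\M$, and add the resulting maps. So we may assume that $\M$ either is abelian or has no abelian direct summand.

If $\M$ is abelian, then $J_\ell$ and $J_r$ are multiplicative by Lemma \ref{2L1}(1), and $T(axb)=J_\ell(a)T(x)J_r(b)$ by Lemma \ref{2L1}(3). We take $\sigma_\ell=\sigma_r=0$.

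Assume that $\M$ has no abelian summand. We first check that $\M$ is generated, as a non-unital algebra, by its commutators. A maximality argument gives orthogonal projections with $e_1+e_2+e_3=1$, $e_1\sim e_2$ and $e_3$ abelian. The central support of $e_1$ must be $1$, so $e_3\precsim e_1$. If $i\neq j$, any $a\in e_i\M e_j$ is equal to $[e_i,a]$. Further, for each $i$ there are $j\neq i$ and $v\in e_j\M e_i$ with $v^*v=e_i$. Then $e_iae_i=(e_iav^*)v$ is a product of two commutators, for any $a\in\M$.

Write $J_\ell=\pi_\ell+\sigma_\ell$ and $J_r=\pi_r+\sigma_r$ as in Proposition \ref{2Known}(2). Then $T$ is the sum of the four maps
$$
S(x)=\alpha(1)T(x)\beta(1),\qquad \alpha\in\{\pi_\ell,\sigma_\ell\},\ \beta\in\{\pi_r,\sigma_r\}.
$$
By (\ref{2Jordan}), each of them satisfies
\begin{equation}\label{2Plus}
S(ax+xa)=\alpha(a)S(x)+S(x)\beta(a).
\end{equation}
Let $c=[a,b]$. The commutator of the operators $x\mapsto ax+xa$ and $x\mapsto bx+xb$ is $x\mapsto cx-xc$. Hence (\ref{2Plus}) yields
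$$
S(cx-xc)=[\alpha(a),\alpha(b)]S(x)-S(x)[\beta(a),\beta(b)].
$$
Here $[\alpha(a),\alpha(b)]$ is $\alpha(c)$ if $\alpha=\pi_\ell$ and $-\alpha(c)$ if $\alpha=\sigma_\ell$, and similarly for $\beta$. Combining this with (\ref{2Plus}) applied to $c$, we find that for all $x$,
$$
\begin{array}{ll}
S(cx)=\pi_\ell(c)S(x),\quad S(xc)=S(x)\pi_r(c)&\quad\hbox{if }(\alpha,\beta)=(\pi_\ell,\pi_r),\\[2pt]
S(cx)=S(x)\sigma_r(c),\quad S(xc)=\sigma_\ell(c)S(x)&\quad\hbox{if }(\alpha,\beta)=(\sigma_\ell,\sigma_r),\\[2pt]
S(xc)=0&\quad\hbox{if }(\alpha,\beta)=(\pi_\ell,\sigma_r),\\[2pt]
S(cx)=0&\quad\hbox{if }(\alpha,\beta)=(\sigma_\ell,\pi_r).
\end{array}
$$
In each line, the elements $c$ for which the identities hold for all $x$ form a subalgebra of $\M$. So they hold for every $c\in\M$. Taking $c=1$, we see that the last two maps vanish, and the first two lines give (\ref{2Module}).
\end{proof}

\section{A characterization of separating and isometric Fourier multipliers}

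From now on $G$ is an arbitrary locally compact group, with left Haar measure $\mu$ and modular function $\Delta$, so that $\int f(ts)\,dt=\Delta(s)^{-1}\int f(t)\,dt$. Elements of $L^\infty(G)=L^1(G)^*$ are defined up to locally null sets, see \cite[Section 2.3]{F}. The inner product $(\,\cdot\,|\,\cdot\,)$ of $L^2(G)$ is linear in the first variable. Let $\lambda$ be the left regular representation and let $VN(G)=\lambda(G)''$. For $f\in L^1(G)$, set $\lambda(f)=\int f(t)\lambda(t)\,dt$. Then $\lambda(f)^*=\lambda(f^*)$, where $f^*(t)=\Delta(t)^{-1}\overline{f(t^{-1})}$. We let $\B$ be the space of bounded Borel functions on $G$ with compact support.

We construct $L^p(VN(G))$ from the Plancherel weight \cite[Section VII.3]{Tak2}. The crossed product acts on $L^2(\Rdb;L^2(G))$. It contains the unitary group $(D^{it})_{t\in\Rdb}$ of translations, where $D$ is positive and non-singular, and we have
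$$
\theta_r(D^{it})=e^{-irt}D^{it},\qquad D^{it}\lambda(s)D^{-it}=\Delta(s)^{it}\lambda(s).
$$
Let $d_n=\chi_{[1/n,n]}(D)$ and let $\K$ be the union of the ranges of the $d_n$. This dense subspace is invariant under $D^z$, $\lambda(s)$ and $\lambda(f)$, for $z\in\Cdb$, $s\in G$ and $f\in\B$. On $\K$ we have
\begin{equation}\label{3Comm}
D^z\lambda(s)=\Delta(s)^z\lambda(s)D^z,\qquad D^z\lambda(f)=\lambda(\Delta^zf)D^z.
\end{equation}
Two measurable operators which are defined and agree on $\K$ are equal, since their difference is closed and vanishes on a dense subspace.

Let $0<p\leq\infty$ and $f\in\B$. If some element of $L^p(VN(G))$ is defined on $\K$ and agrees there with $\lambda(f)D^{1/p}$, we denote it by $\lambda_p(f)$. It determines $\lambda(f)$, because $D^{1/p}\K=\K$. If $\lambda_p(f)$ and $\lambda_q(g)$ exist and $\frac1r=\frac1p+\frac1q$, then
\begin{equation}\label{3Rules}
\lambda_p(f)\lambda_q(g)=\lambda_r\bigl(f*(\Delta^{1/p}g)\bigr),\qquad
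\lambda_p(f)^*=\lambda_p(\Delta^{1/p}f^*).
\end{equation}
The first formula follows from (\ref{3Comm}). For the second one, note also that $d_n\lambda_p(f)^*d_m=d_nD^{1/p}\lambda(f^*)d_m$ for all $n,m$, so that $\lambda_p(f)^*d_m=D^{1/p}\lambda(f^*)d_m$.

For $2\leq p<\infty$, the element $\lambda_p(f)$ exists for all $f\in\B$, and $\lambda_p(C_c(G))$ is dense in $L^p(VN(G))$. Moreover, $\lambda_2$ extends to a unitary from $L^2(G)$ onto $L^2(VN(G))$ which commutes with the left actions of $VN(G)$. These facts are due to Terp \cite{T1,T2}. See also \cite[Sections 2 and 4]{KLZ}, where the passage from the spatial construction to Haagerup's is recalled.

Given $0<p\leq\infty$, let $n\geq2$ be the least integer with $np\geq2$, and let $\A_p$ be the linear span of the products $f_1*\cdots*f_n$, with $f_i\in C_c(G)$. For $p\geq1$ this is the span of $C_c(G)*C_c(G)$, which we simply call $\A$. The space $\A_p$ is dense in $L^1(G)$. It is stable under left and right translations, complex conjugation and multiplication by $\Delta^z$. By (\ref{3Rules}), $\lambda_p(f)$ exists for all $f\in\A_p$. Since any element of $L^p$ is a product of $n$ elements of $L^{np}$, H\"older's inequality shows that $\lambda_p(\A_p)$ is dense in $L^p(VN(G))$ if $p<\infty$. It is weak$^*$-dense if $p=\infty$.

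\begin{definition}\label{3Def}
Let $0<p\leq\infty$ and $\phi\in L^\infty(G)$. We say that $M_\phi$ is a bounded Fourier multiplier on $L^p(VN(G))$ if $\lambda_p(\phi f)$ exists for all $f\in\A_p$ and there is a bounded operator $M_\phi$ on $L^p(VN(G))$, weak$^*$-continuous if $p=\infty$, such that
$$
M_\phi(\lambda_p(f))=\lambda_p(\phi f),\qquad f\in\A_p.
$$
\end{definition}

By (\ref{3Comm}), nothing changes if the factor $D^{1/p}$ is split between the two sides of $\lambda(f)$. So this definition covers the multipliers of \cite{AKLZ} and of \cite{KLZ} (see \cite[Remark 3.2]{KLZ}). For $p=\infty$ it covers those of \cite{DCH}, that is, the adjoints of the multipliers of the Fourier algebra $A(G)$.

We can now state our main result.

\begin{theorem}\label{3Main}
Let $G$ be a locally compact group, let $0<p\leq\infty$ and let $\phi\in L^\infty(G)$. The following two conditions are equivalent.
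\begin{itemize}
\item[(i)] $M_\phi$ is a bounded and separating Fourier multiplier on $L^p(VN(G))$.
\item[(ii)] $\phi=c\psi$ locally almost everywhere, for some $c\in\Cdb$ and some continuous character $\psi\colon G\to\Tdb$.
\end{itemize}
\end{theorem}

Three elementary lemmas come before the proof.

\begin{lemma}\label{3L1}
Let $0<p\leq\infty$.
\begin{itemize}
\item[(1)] For any continuous character $\psi\colon G\to\Tdb$, the multiplier $M_\psi$ is a separating surjective isometry of $L^p(VN(G))$.
\item[(2)] For any $f\in\A_p$, we have $\norm{\lambda_p(\overline f)}_p=\norm{\lambda_p(f)}_p$.
\end{itemize}
\end{lemma}

\begin{proof}
On $L^2(\Rdb;L^2(G))$, consider the unitary $(V\xi)(t)=\psi\,\xi(t)$ in case (1), and the antiunitary $(V\xi)(t)=\overline{\xi(-t)}$ in case (2). In both cases $V$ commutes with $D$. Conjugation by $V$ takes $\lambda(f)$ to $\lambda(\psi f)$, respectively to $\lambda(\overline f)$, so it preserves $VN(G)$ and the Plancherel weight. It is thus a linear or conjugate linear $*$-automorphism of the crossed product, which commutes with $\theta$ and preserves the canonical trace. Hence it acts as a $*$-automorphism on the measurable operators and restricts to a surjective isometry of $L^p(VN(G))$. This isometry preserves disjointness and takes $\lambda_p(f)$ to $\lambda_p(\psi f)$, respectively to $\lambda_p(\overline f)$.
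\end{proof}

\begin{lemma}\label{3L2}
Let $g,h\in L^\infty(G)$ and let $A,B\colon G\to VN(G)$ be bounded and weak$^*$-continuous. Assume that
$$
\int_Gf(t)g(t)A(t)\,dt=\int_Gf(t)h(t)B(t)\,dt,\qquad f\in\A_p.
$$
Then $g(t)A(t)=h(t)B(t)$ for locally almost every $t$.
\end{lemma}

\begin{proof}
For each $\omega\in VN(G)_*$, the function $F_\omega(t)=\omega(g(t)A(t)-h(t)B(t))$ vanishes locally almost everywhere, because $\A_p$ is dense in $L^1(G)$. By Lusin's theorem, any compact set is, up to a null set, a countable union of compact sets $K$ on which $g$ and $h$ are continuous. We may replace each $K$ by the support of $\mu|_K$. Then $F_\omega$, being continuous on $K$, vanishes at every point of $K$. Since $K$ does not depend on $\omega$, the result follows.
\end{proof}

We recall that an element of $L^\infty(G)$ which is invariant under all left translations, or under all right translations, is constant.

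\begin{lemma}\label{3L3}
Let $\phi\in L^\infty(G)$ be non-zero. Assume that for each $s\in G$, there is $\psi(s)\in\Cdb$ such that $\phi(s\,\cdot)=\psi(s)\phi$ in $L^\infty(G)$. Then $\psi$ is a continuous character and $\phi$ is a scalar multiple of $\psi$.
\end{lemma}

\begin{proof}
The function $\psi$ is multiplicative, and $|\psi|=1$ since translations are isometric. Choose $g\in C_c(G)$ with $\int\phi g=1$. Then $\psi(s)=\int\phi(t)g(s^{-1}t)\,dt$, so $\psi$ is continuous. Finally $\overline\psi\phi$ is left invariant, hence constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{3Main}]
\

\noindent
\underline{$(ii)\Rightarrow(i)$:} This is Lemma \ref{3L1}(1).

\smallskip\noindent
\underline{$(i)\Rightarrow(ii)$:} We may assume that $\phi\neq0$, so that $T=M_\phi$ is non-zero. Let $\pi_\ell,\pi_r,\sigma_\ell,\sigma_r$ be given by Theorem \ref{2Main}. We will verify the hypothesis of Lemma \ref{3L3}.

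Assume first that $\pi_\ell(1)\neq0$. By (\ref{2Module}), $\pi_\ell(1)T(ax)=\pi_\ell(a)T(x)\pi_r(1)$. The case $a=1$ shows that the factor $\pi_r(1)$ can be omitted, so
$$
\pi_\ell(1)T(ax)=\pi_\ell(a)T(x).
$$
Take $a=\lambda(s)$ and $x=\lambda_p(f)$, with $s\in G$ and $f\in\A_p$. Then $ax=\lambda_p(f(s^{-1}\,\cdot))$. Restricting to $\K$ and cancelling $D^{1/p}$, we obtain
$$
\int_Gf(t)\phi(st)\,\pi_\ell(1)\lambda(st)\,dt=\int_Gf(t)\phi(t)\,\pi_\ell(\lambda(s))\lambda(t)\,dt.
$$
By Lemma \ref{3L2}, for locally almost every $t$ we have
$$
\phi(st)\,\pi_\ell(1)\lambda(s)=\phi(t)\,\pi_\ell(\lambda(s)).
$$
Apply a linear functional which takes the value $1$ at $\pi_\ell(1)\lambda(s)$. This shows that $\phi(s\,\cdot)$ is a multiple of $\phi$.

Assume now that $\pi_\ell(1)=0$. Then $\sigma_\ell(1)\neq0$, and (\ref{2Module}) gives $T(xb)=\sigma_\ell(b)T(x)$. By (\ref{3Comm}),
$$
\lambda_p(f)\lambda(s)=\Delta(s)^{1/p}\lambda_p(f_s),\qquad\hbox{where } f_s(t)=\Delta(s)^{-1}f(ts^{-1}),
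$$
and we have $\lambda(\phi f_s)=\int f(t)\phi(ts)\lambda(ts)\,dt$. Using Lemma \ref{3L2} as above, we find that for each $s\in G$,
\begin{equation}\label{3Anti}
\Delta(s)^{1/p}\phi(ts)\,\lambda(tst^{-1})=\phi(t)\,\sigma_\ell(\lambda(s))
\end{equation}
for locally almost every $t$. The operator $\sigma_\ell(\lambda(s))$ is a non-zero partial isometry, so $\Delta(s)^{1/p}|\phi(\cdot\,s)|=|\phi|$. Comparing $L^\infty$-norms gives $\Delta(s)^{1/p}=1$. Hence $|\phi|$ is right invariant, and so it is a non-zero constant.

It now follows from (\ref{3Anti}) that $\lambda(tst^{-1})$ belongs to the line spanned by $\sigma_\ell(\lambda(s))$, for all $t$ in a dense subset of $G$. The operators $\lambda(r)$, $r\in G$, are linearly independent. So the continuous map $t\mapsto tst^{-1}$ is constant, and $G$ is abelian. Then (\ref{3Anti}) reads $\phi(st)\lambda(s)=\phi(t)\sigma_\ell(\lambda(s))$, and again $\phi(s\,\cdot)$ is a multiple of $\phi$.
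\end{proof}

\begin{corollary}\label{3Iso}
Let $G$ be a locally compact group, let $0<p\leq\infty$ with $p\neq2$, and let $\phi\in L^\infty(G)$. The following two conditions are equivalent.
\begin{itemize}
\item[(i)] $M_\phi$ is an isometric Fourier multiplier on $L^p(VN(G))$.
\item[(ii)] $\phi=c\psi$ locally almost everywhere, for some $c\in\Tdb$ and some continuous character $\psi\colon G\to\Tdb$.
\end{itemize}
In particular, every such isometry is surjective.
\end{corollary}

\begin{proof}
By Theorem \ref{3Main} and Lemma \ref{3L1}(1), we only have to show that an isometric multiplier $M_\phi$ is separating. For $p<\infty$, this follows from Proposition \ref{2Known}(3).

Let $p=\infty$. By weak$^*$-continuity and Lemma \ref{3L2}, $M_\phi(\lambda(t))=\phi(t)\lambda(t)$ for locally almost every $t$, and $\phi(t)\neq0$ for all these $t$. So the range of $M_\phi$ is weak$^*$-dense. It is norm closed, hence weak$^*$-closed by the closed range theorem. Thus $M_\phi$ is onto. By Kadison's theorem \cite{K}, a surjective linear isometry of a von Neumann algebra has the form $uJ(\cdot)$, with $u$ a unitary and $J$ a Jordan $*$-automorphism. Such a map is separating, by Proposition \ref{2Known}(2).
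\end{proof}

\begin{remark}
The case $p=\infty$ of Theorem \ref{3Main} solves the problem stated in \cite[Remark 3.18]{AKLZ}. The theorem also shows that a symbol which defines a separating multiplier for one exponent does so for all $0<p\leq\infty$. The exclusion of $p=2$ in Corollary \ref{3Iso} is necessary, since on $L^2(VN(G))$ the operator $M_\phi$ is unitarily equivalent to multiplication by $\phi$ on $L^2(G)$.
\end{remark}

\section{Contractive Fourier multipliers}

In this section we assume only that $M_\phi$ is a contraction. The argument uses duality, so it is restricted to $p\geq1$. We write $q'$ for the conjugate exponent of $q$.

\begin{theorem}\label{4Main}
Let $G$ be a locally compact group, let $1\leq p\leq\infty$ with $p\neq2$, and let $M_\phi$ be a contractive Fourier multiplier on $L^p(VN(G))$. Then $\norm{\phi}_\infty\leq1$. If the set $E=\{s\in G:|\phi(s)|=1\}$ is not locally null, then there exist an open subgroup $H\subseteq G$, a continuous character $\psi\colon H\to\Tdb$, a point $s_0\in G$ and a constant $c\in\Tdb$ such that:
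\begin{itemize}
\item[(a)] $E=s_0H$, up to a locally null set;
\item[(b)] $\phi(s_0t)=c\psi(t)$ for locally almost every $t\in H$.
\end{itemize}
\end{theorem}

The proof exploits the case of equality in the classical proof of the Riesz--Thorin theorem, run between the exponents $p$ and $p'$. Until it is complete, $p$ and $\phi$ are as in the statement. For $a\in VN(G)$ and $f\in\A$, we let $af\in L^2(G)$ be the image of $f$ under $a$, and we set
$$
N_q(a,f)=\norm{a\lambda_q(f)}_q\quad(1\leq q<\infty),\qquad
N_\infty(a,f)=\norm{a}\,\norm{f}_1.
$$

\begin{lemma}\label{4L1}
For $q\in\{p,p'\}$, $a,b\in VN(G)$ and $f,g\in\A$, we have
$$
|(\phi\cdot af\,|\,bg)|\leq N_q(a,f)\,N_{q'}(b,g).
$$
\end{lemma}

\begin{proof}
By (\ref{3Rules}), $\lambda_p(\phi f)\lambda_{p'}(g)^*=\lambda_2(\phi f)\lambda_2(g)^*$, and the value of $\tr$ at this element is $(\phi f|g)$. So H\"older's inequality gives
\begin{equation}\label{4Basic}
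|(\phi f|g)|\leq\norm{\lambda_q(f)}_q\norm{\lambda_{q'}(g)}_{q'}
\end{equation}
for $q=p$. Since $(\phi f|g)=(\phi\overline g|\overline f)$, Lemma \ref{3L1}(2) shows that (\ref{4Basic}) holds for $q=p'$ too.

By Kaplansky's theorem, $a$ is the strong limit of a net $(a_i)$ in the span of $\lambda(G)$, with $\norm{a_i}\leq\norm{a}$. We have $a_if\in\A$ and $\lambda_q(a_if)=a_i\lambda_q(f)$. Moreover $\limsup_i\norm{a_i\lambda_q(f)}_q\leq N_q(a,f)$, by Proposition \ref{2Known}(4) if $q<\infty$ and trivially if $q=\infty$. We approximate $b$ in the same way and pass to the limit in (\ref{4Basic}).
\end{proof}

Let $\Sigma=\{z\in\Cdb:0\leq\re z\leq1\}$. Complex powers of a positive operator are taken to be $0$ on its kernel.

\begin{lemma}\label{4L2}
Let $m\in\B$ be such that $h=\lambda_1(m)$ exists and is positive. There is a bounded and strongly continuous function $C_h\colon\Sigma\to VN(G)$, holomorphic in the interior of $\Sigma$, such that $h^z=C_h(z)D^z$ on $\K$. In particular, $C_h(1)=\lambda(m)$, and $C_h(it)=h^{it}D^{-it}$ is a contraction for all $t\in\Rdb$.
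\end{lemma}

\begin{proof}
The operator $(1+h)d_n$ is bounded. Hence for $\xi$ in the range of $d_n$, the function
$$
z\longmapsto h^zD^{-z}\xi=\bigl[h^z(1+h)^{-1}\bigr]\bigl[(1+h)d_n\bigr]D^{-z}\xi
$$
is bounded and continuous on $\Sigma$, and holomorphic inside. Its values at $it$ and $1+it$ are $h^{it}D^{-it}\xi$ and $h^{it}\lambda(m)D^{-it}\xi$. By the three lines theorem, its norm is at most $\max\{1,\norm{\lambda(m)}\}\norm{\xi}$. So $h^zD^{-z}$ extends from $\K$ to a bounded operator $C_h(z)$, with the stated regularity.

The element $h^{it}D^{-it}$ of the crossed product is fixed by $\theta$, so it lies in $VN(G)$. Thus $C_h(z)$ commutes with the commutant of $VN(G)$ for $z\in i\Rdb$. By uniqueness of analytic continuation, the same holds for all $z\in\Sigma$.
\end{proof}

For $f\in\B$, set $\widetilde f(t)=\overline{f(t^{-1})}$ and
$$
\Theta(f)=f*\widetilde f*(\Delta f)\ \in C_c(G).
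$$
For any bounded Borel function $k$ on $G$, we have
\begin{equation}\label{4Triple}
\int_Gk\,\Theta(f)\,d\mu=\iiint k(rs^{-1}t)\,f(r)\overline{f(s)}f(t)\,\Delta(s^{-1}t)\,dr\,ds\,dt.
\end{equation}

\begin{proposition}\label{4Cube}
We have $\norm{\phi}_\infty\leq1$. If $f_1,f_2\in\B$ satisfy $\norm{f_1}_2=\norm{f_2}_2=(\phi f_1|f_2)=1$, then $\Theta(f_1)=\overline\phi\,\Theta(f_2)$ almost everywhere.
\end{proposition}

\begin{proof}
We start with arbitrary $f_1,f_2\in\B$ of norm one in $L^2(G)$. For $j=1,2$, let $x_j=\lambda_2(f_j)$, with polar decomposition $x_j=u_j|x_j|$. Set $k_j=x_j^*x_j$ and $h_j=x_jx_j^*$. By (\ref{3Rules}), Lemma \ref{4L2} applies to both, and $h_j=\lambda_1(f_j*\widetilde{f_j})$. For $z\in\Sigma$, define
$$
a_j(z)=u_jC_{k_j}(z)\in VN(G),\qquad \xi_j(z)=C_{h_j}(z)(\Delta^zf_j)\in L^2(G).
$$
The function $\xi_j$ is continuous on $\Sigma$ and holomorphic inside. Since $C_{h_j}(0)=s_\ell(x_j)$, it satisfies
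$$
\xi_j(0)=f_j,\qquad \xi_j(1)=\Theta(f_j),\qquad \norm{\xi_j(it)}_2\leq1\quad(t\in\Rdb).
$$

Let $g\in\A$ with $g\geq0$ and $\int g=1$, and consider
$$
F_g(z)=\bigl(\phi\cdot a_1(z)(\Delta^zg)\ \big|\ a_2(1-\overline z)(\Delta^{1-\overline z}g)\bigr),\qquad z\in\Sigma.
$$
This function is bounded, continuous, and holomorphic inside $\Sigma$. Let $z=\frac1q+it$ with $1\leq q<\infty$. Computing on $\K$ with (\ref{3Comm}), we find
\begin{equation}\label{4Family}
a_j(z)\lambda_q(\Delta^zg)=u_jk_j^{1/q}\,\bigl(k_j^{it}D^{-it}\bigr)\,\lambda(\Delta^{it}g).
\end{equation}
As $\norm{k_j^{1/q}}_q=1$, this gives $N_q(a_j(z),\Delta^zg)\leq1$. This bound also holds for $q=\infty$, because $\norm{a_j(it)}\leq1$. Note that $1-\overline z=\frac1{q'}+it$. By Lemma \ref{4L1}, we get $|F_g|\leq1$ on the lines $\re z=\frac1p$ and $\re z=\frac1{p'}$. Hence $|F_g|\leq1$ on the open strip $\Sigma_p$ between them. Since $p\neq2$, this strip contains the line $\re z=\frac12$.

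Now let $z=\frac12+it$, so that $1-\overline z=z$. We have $u_jk_j^{z}=h_j^{it}x_j$ and $D^{it}x_jD^{-it}=\lambda_2(\Delta^{it}f_j)$. So the right-hand side of (\ref{4Family}) is $C_{h_j}(it)\lambda_2(\Delta^{it}f_j)\lambda(\Delta^{it}g)$. By (\ref{3Rules}), this means that in $L^2(G)$,
$$
a_j(z)(\Delta^zg)=C_{h_j}(it)\Bigl(\Delta^{it}\bigl(f_j*(\Delta^{1/2}g)\bigr)\Bigr).
$$
Choose a sequence $(g_n)$ of functions as above, supported so close to the unit of $G$ that $f_j*(\Delta^{1/2}g_n)\to f_j$ in $L^2(G)$ for $j=1,2$. By Montel's theorem, a subsequence of $(F_{g_n})$ converges on $\Sigma_p$ to a holomorphic function $F$. It satisfies $|F|\leq1$ and
$$
F(\tfrac12+it)=\bigl(\phi\,\xi_1(it)\,\big|\,\xi_2(it)\bigr),\qquad t\in\Rdb.
$$
In particular $|(\phi f_1|f_2)|=|F(\frac12)|\leq1$. Since $f_1,f_2$ were arbitrary, $\norm{\phi}_\infty\leq1$.

Finally assume that $(\phi f_1|f_2)=1$. Then $F\equiv1$ by the maximum principle. The vectors $\xi_1(it)$ and $\overline\phi\,\xi_2(it)$ lie in the unit ball of $L^2(G)$ and have inner product $1$, so they are equal. Thus $\xi_1-\overline\phi\,\xi_2$ vanishes on $i\Rdb$, hence on $\Sigma$. It remains to evaluate at $z=1$.
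\end{proof}

\begin{proof}[Proof of Theorem \ref{4Main}]
We already know that $\norm{\phi}_\infty\leq1$. Assume that $E$ is not locally null. Then the family $\mathcal F$ of all compact sets $K$ with $\mu(K)>0$ and $\mu(K\setminus E)=0$ is non-empty. For $K\in\mathcal F$, set
$$
P_K=\Theta(\chi_K),\qquad Q_K=\Theta(\phi\chi_K),\qquad O_K=\{P_K>0\}.
$$
The functions $P_K,Q_K$ are continuous and $|Q_K|\leq P_K$. Proposition \ref{4Cube}, applied to $f_1=\mu(K)^{-1/2}\chi_K$ and $f_2=\phi f_1$, gives
\begin{equation}\label{4PQ}
P_K=\overline\phi\,Q_K\quad\hbox{almost everywhere.}
\end{equation}
Hence $|\phi|=1$ and $\phi=Q_K/P_K$ almost everywhere on the open set $O_K$. The continuous functions $Q_K/P_K$ therefore agree on overlaps. After a change on a locally null set, we may assume that $\phi$ is continuous and of modulus one on the open set $O=\bigcup_{K\in\mathcal F}O_K$.

We next show that every $K\in\mathcal F$ meets $O$. The function $\gamma(v)=\int_K\chi_K(rv)\,dr$ is continuous and positive at the unit. So it is positive on $W^{-1}W$, for some open neighbourhood $W$ of the unit. By compactness, $\mu(K\cap aW)>0$ for some $a\in G$. Then (\ref{4Triple}) yields
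$$
\int_KP_K\,d\mu=\int_K\int_K\gamma(s^{-1}t)\Delta(s^{-1}t)\,ds\,dt>0,
$$
so $K$ meets $O_K$. It follows that $O$ is non-empty and that $E\setminus O$ contains no compact set of positive measure. Thus $E=O$ up to a locally null set.

Let $r,s,t\in O$ and let $K\subseteq O$ be a compact neighbourhood of $\{r,s,t\}$. Then $K\in\mathcal F$. The function $P_K$ is the convolution of three non-negative functions, which are bounded away from $0$ near $r$, $s^{-1}$ and $t$ respectively. Hence $P_K(rs^{-1}t)>0$. This shows that
\begin{equation}\label{4Coset}
OO^{-1}O\subseteq O.
\end{equation}
With the same $K$, integrate (\ref{4PQ}) over $G$ and use (\ref{4Triple}). We obtain
$$
\iiint_{K^3}\Bigl(1-\overline{\phi(uv^{-1}w)}\,\phi(u)\overline{\phi(v)}\phi(w)\Bigr)\Delta(v^{-1}w)\,du\,dv\,dw=0.
$$
The integrand is continuous by (\ref{4Coset}), and its real part is non-negative. So this real part vanishes at the interior point $(r,s,t)$ of $K^3$, which means that
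\begin{equation}\label{4Affine}
\phi(rs^{-1}t)=\phi(r)\overline{\phi(s)}\phi(t),\qquad r,s,t\in O.
\end{equation}

Fix $s_0\in O$, and set $H=s_0^{-1}O$, $c=\phi(s_0)$ and $\psi(t)=\overline c\,\phi(s_0t)$ for $t\in H$. For $t_1,t_2\in H$ we have $s_0t_1t_2^{-1}=(s_0t_1)(s_0t_2)^{-1}s_0$. By (\ref{4Coset}) and (\ref{4Affine}), $t_1t_2^{-1}\in H$ and $\psi(t_1t_2^{-1})=\psi(t_1)\overline{\psi(t_2)}$. So $H$ is an open subgroup and $\psi$ is a continuous character of $H$.
\end{proof}

\begin{corollary}\label{4Unimod}
Let $1\leq p\leq\infty$ with $p\neq2$, and let $M_\phi$ be a contractive Fourier multiplier on $L^p(VN(G))$. The following three conditions are equivalent.
\begin{itemize}
\item[(i)] $M_\phi$ is isometric.
\item[(ii)] $|\phi|=1$ in $L^\infty(G)$.
\item[(iii)] $\phi=c\psi$ in $L^\infty(G)$, for some $c\in\Tdb$ and some continuous character $\psi\colon G\to\Tdb$.
\end{itemize}
If $G$ is connected, they hold as soon as $|\phi|=1$ on a set of positive measure.
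\end{corollary}

\begin{proof}
Conditions (i) and (iii) are equivalent by Corollary \ref{3Iso}, and (iii) implies (ii). If (ii) holds, then in Theorem \ref{4Main} the open set $G\setminus s_0H$ is locally null, so $H=G$ and (iii) follows. If $G$ is connected, then $H=G$ automatically.
\end{proof}

In \cite[Propositions 4.4 and 4.5]{AKLZ}, the implication from (ii) to (iii) is obtained for unimodular groups when $M_\phi$ is completely positive, or when $p=1$ and $G$ is amenable. Contractive multipliers of $A(G)$ with values in $\Tdb$ are also studied in \cite[Section 5.1]{BGJ}.

\begin{corollary}\label{4Idem}
Let $1\leq p\leq\infty$ with $p\neq2$, and let $E\subseteq G$ be a locally Borel set which is not locally null. Then $M_{\chi_E}$ is a contractive Fourier multiplier on $L^p(VN(G))$ if and only if, up to a locally null set, $E$ is a coset of an open subgroup.
\end{corollary}

\begin{proof}
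Necessity follows from Theorem \ref{4Main}. Conversely, if $H$ is an open subgroup, then $\chi_{s_0H}$ is the coefficient of the representation of $G$ on $\ell^2(G/H)$ at the unit vectors $\delta_H$ and $\delta_{s_0H}$. It is therefore a completely contractive multiplier of $A(G)$. Any such function acts contractively on $L^p(VN(G))$ for all $1\leq p\leq\infty$, by \cite[Section 3]{CS}.
\end{proof}

\begin{remark}
In the remark following \cite[Theorem 1.1]{FR}, Forrest and Runde ask whether an idempotent multiplier of the Fourier algebra of the free group $\mathbb F_2$ can have norm one without being completely bounded. Corollary \ref{4Idem} for $p=\infty$ shows that this happens on no locally compact group.
\end{remark}

\end{document}
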